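\documentclass[oneside,english]{amsart}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Del Pezzo fibration completions of the affine $3$-space by explicit equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
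\subjclass[2020]{14R10; 14E30; 14J30}
\keywords{affine space, completions, del Pezzo fibrations, Weierstrass equations.}

\begin{abstract}
We give a short proof of two theorems of Dubouloz, Kishimoto and Nagaoka on del Pezzo fibrations over $\PP^{1}$ that complete $\A^{3}$. The first determines which del Pezzo surfaces occur as fibers. The second realizes every integral plane cubic as a fiber of the horizontal boundary divisor, in each degree $d\leq6$. The completions are written down directly, together with coordinates on $\A^{3}$. The proof uses no Minimal Model Program, no Sarkisov link and no characterization of the affine space.
\end{abstract}

\maketitle

\section*{Introduction}

The smooth Fano threefolds of Picard rank one that contain $\A^{3}$ are classified \cite{Fur93}. Among the other Mori fiber spaces, the first to consider are del Pezzo fibrations $\pi:X\to\PP^{1}$. Completions of $\A^{3}$ of this kind were found by Dubouloz and Kishimoto in degrees $d\leq4$ \cite{DK17,DK18}, by Dubouloz, Kishimoto and Palka in degree $5$ \cite{DKP22}, and by Prokhorov in degree $6$, see \cite[\S3.1.2]{DKN24}. Since $\pi$ has relative Picard rank one, its general fiber is never the blow-up of $\PP^{2}$ at one or two points. Working over an algebraically closed field $k$ of characteristic zero, Dubouloz, Kishimoto and Nagaoka \cite{DKN24} proved that all other del Pezzo surfaces occur as fibers:

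\begin{thmA}
Let $S$ be a del Pezzo surface which is not the blow-up of $\PP^{2}$ at one or two points. Then $S$ is isomorphic to a closed fiber of a del Pezzo fibration $\pi:X\to\PP^{1}$ such that $X\setminus(B_{h}\cup B_{f})\cong\A^{3}$, where $B_{f}$ is a fiber of $\pi$ and $B_{h}$ is a prime divisor dominating $\PP^{1}$.
\end{thmA}

For $d\leq6$, the divisor $B_{h}$ cuts an anti-canonical curve on a general fiber. The second theorem of \cite{DKN24} concerns these curves:

\begin{thmB}
Let $1\leq d\leq6$ and let $C$ be an integral plane cubic curve. Then there is a del Pezzo fibration $\pi:X\to\PP^{1}$ of degree $d$, with $X\setminus(B_{h}\cup B_{f})\cong\A^{3}$ as in Theorem A, such that $C$ is isomorphic to the fiber of $B_{h}\to\PP^{1}$ over a closed point other than $\pi(B_{f})$.
\end{thmB}

The proof in \cite{DKN24}, which is the only earlier one we know, has three parts. For $d\leq4$, it runs a relative Minimal Model Program from a terminalization of the graph of a pencil, and shows that $\A^{3}$ survives each step. For $d=5$, it relies on Furushima's completion of $\A^{3}$ into the quintic del Pezzo threefold \cite{Fur86}. For $d=6$, it makes two constructions by Sarkisov links from quadric fibrations. The affine space is recognized by the Abhyankar--Moh theorem in the first of these, and by theorems of Sathaye and of Bass, Connell and Wright in the second.

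We prove both theorems without these tools. Once a terminal threefold over $\PP^{1}$ contains $\A^{3}$ with a suitable boundary, the conditions that define a Mori fiber space follow from $\mathrm{Cl}(\A^{3})=0$ and adjunction (Section 1). It is therefore enough to write down $X$ and to inspect its singular points. For $d\leq4$ and $d=8$, rescaling one coordinate in a pencil replaces its multiple member by a cone, and the result is already terminal (Section 2). The degrees $5$ and $6$ are treated together (Section 3). There we solve a Weierstrass equation by polynomials on an affine space, take a projective closure, and read off its boundary from an explicit basis of the polynomial ring.

Several ingredients are borrowed. The pencils of Section 2 are those of \cite{DK17,DKN24}, and the rescaling is an elementary transformation of the kind used by Corti \cite{Cor96} and Koll\'ar \cite{Kol97} to improve models over a curve. Weierstrass cubics with varying constant term already form the boundary in degree $6$ in \cite[\S3.2]{DKN24}. The substitution of Section 3 is an affine modification \cite{KZ99} patterned on Tate's algorithm \cite{Tat75}. The view of del Pezzo surfaces as deformations of cones over elliptic curves goes back to Pinkham \cite{Pin74}, and multiple fibers obtained as cyclic quotients were studied by Mori and Prokhorov \cite{MP09}.

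\section{A criterion for del Pezzo fibration completions}

\begin{notation*}
A \emph{del Pezzo surface} of degree $d$ is a smooth, geometrically connected projective surface with $-K$ ample and $K^{2}=d$. For the classification and the anti-canonical models of these surfaces, see \cite[Chapter 8]{Dol12}. A \emph{del Pezzo fibration} of degree $d$ is a surjective morphism $\pi:X\to\PP^{1}$ of relative Picard rank one from a $\Q$-factorial terminal projective threefold, such that $-K_{X}$ is $\pi$-ample and the generic fiber is a del Pezzo surface of degree $d$. The boundary components $B_{h}$ and $B_{f}$ carry their reduced structures. Every integral plane cubic $C$ over $k$ has an affine equation $y^{2}=x^{3}+ax+b$, with a single smooth point at infinity.
\end{notation*}

\subsection{Terminal singularities}

We need three standard local facts. The references work over $\mathbb{C}$, and they apply over $k$ by the Lefschetz principle.

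\begin{enumerate}
\item[(T1)] An isolated threefold hypersurface singularity with a Du Val hyperplane section is terminal \cite[Corollary 5.38]{KM98}. In particular, $z_{3}z_{4}=g(z_{1},z_{2})$ is terminal whenever $g=0$ is a reduced curve germ.
\item[(T2)] Adding terms of strictly larger weight to a weighted homogeneous equation of a Du Val singularity does not change its type \cite[\S12.6]{AGV85}.
\item[(T3)] The cyclic quotient singularity $\frac{1}{r}(1,c,-c)$, with $c$ prime to $r$, is terminal \cite[(5.2)]{Rei87}.
\end{enumerate}

\subsection{Recognizing a del Pezzo fibration from its boundary}

\begin{lem}\label{lem:criterion}
Let $X$ be an irreducible threefold with terminal singularities and let $\pi:X\to\PP^{1}$ be a proper surjective morphism. Let $B_{h}$ and $B_{f}$ be prime divisors with the following properties:

a) $B_{f}$ is the support of a fiber of $\pi$, and $X\setminus(B_{h}\cup B_{f})\cong\A^{3}$.

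b) $B_{h}$ is $\Q$-Cartier and $\pi$-ample.

c) On a general fiber $X_{c}$, the curve $D_{c}=B_{h}\cap X_{c}$ is integral, of arithmetic genus $p_{a}\leq1$.

\noindent Then $\pi$ is a del Pezzo fibration. If $p_{a}=1$, its degree is $D_{c}^{2}$.
\end{lem}

\begin{proof}
By b), $X$ is projective. By a), $\mathrm{Cl}(X)$ is generated by $B_{h}$ and $B_{f}$, and a multiple of $B_{f}$ is a fiber. Hence $X$ is $\Q$-factorial and $\pi$ has relative Picard rank one. Write $-K_{X}\sim\alpha B_{h}+\beta B_{f}$.

The singularities of $X$ are isolated, so a general fiber $X_{c}$ avoids them and is smooth. It is connected, because each of its components meets the ample integral curve $D_{c}$. Adjunction gives $-K_{X_{c}}\sim\alpha D_{c}$ and
\[
(1-\alpha)D_{c}^{2}=2p_{a}-2\leq0.
\]
Thus $\alpha\geq1$, with equality if $p_{a}=1$. So $-K_{X}$ is $\pi$-ample, and both assertions follow.
\end{proof}

\section{Completions of degree $d\leq4$ and $d=8,9$}

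For $S=\PP^{2}$, Theorem A holds with $X=\PP^{2}\times\PP^{1}$ and $B_{h}=L\times\PP^{1}$, where $L$ is a line. To each of the other degrees in this section we attach a weighted projective space $\PP$ and an integer $m\geq2$:
\[
\begin{array}{c|ccccc}
d & 1 & 2 & 3 & 4 & 8\\ \hline
\PP & \PP(1,1,2,3) & \PP(1,1,1,2) & \PP^{3} & \PP^{4} & \PP^{3}\\
m & 6 & 4 & 3 & 2 & 2
\end{array}
\]
The coordinates of $\PP$ are $(w,x)=(w,x_{1},x_{2},\ldots)$, in this order. Put $G=wx_{3}+x_{2}^{2}-x_{1}x_{4}$ if $d=4$, and $G=0$ otherwise. Let $V=\{G=0\}\subseteq\PP$. In every case $V\setminus\{w=0\}\cong\A^{3}$.

\begin{defn}
A form $F(w,x)$ of degree $m$ is \emph{admissible} if $S=V\cap\{F=0\}$ is a smooth surface avoiding the singular points of $\PP$, and $D=S\cap\{w=0\}$ is an integral curve.
\end{defn}

By adjunction, $S$ is then a del Pezzo surface of degree $d$. The curve $D$ has arithmetic genus $1$ if $d\leq4$, and it is a conic if $d=8$.

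\subsection{del Pezzo fibrations with a cone at infinity}

Given an admissible form $F$, consider
\begin{align*}
X' & =\{F(w,x)=tw^{m},\ G(w,x)=0\}\subset\PP_{[w:x]}\times\A_{(t)}^{1},\\
X'' & =\{F(sv,x)=s^{m-1}v^{m},\ G(sv,x)=0\}\subset\PP_{[v:x]}\times\A_{(s)}^{1}.
\end{align*}
Gluing them by $t=1/s$ and $w=sv$ gives a proper morphism $\pi:X\to\PP^{1}$. Let $B_{h}$ be defined by $w=0$ in $X'$ and by $v=0$ in $X''$, and let $B_{f}=\{s=0\}$.

\begin{prop}\label{prop:cone}
The morphism $\pi:X\to\PP^{1}$ is a del Pezzo fibration of degree $d$ whose fiber over $t=0$ is $S$. Moreover, $X\setminus(B_{h}\cup B_{f})\cong\A^{3}$, and $B_{h}\cong D\times\PP^{1}$ over $\PP^{1}$.
\end{prop}

\begin{proof}
The equations show that the fiber over $t=0$ is $S$, that $B_{h}=D\times\PP^{1}$, and that $X'\setminus B_{h}$ is the graph of $F/w^{m}$ over $V\setminus\{w=0\}\cong\A^{3}$. The fiber $B_{f}$ is the cone over $D$ with vertex $o=\{s=0,\ x=0\}$, so it is an irreducible surface. Every component of $X$ has dimension at least $3$, hence $X$ is irreducible. The singular points of $\PP$ lie on $\{w=0\}\setminus D$. So $X$ avoids them, and $B_{h}$ is Cartier and $\pi$-ample.

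By Lemma \ref{lem:criterion}, it remains to show that $X$ is terminal. Since $m\geq2$, the equations $F-tw^{m}$ and $F$ have the same differential along $w=0$. Hence $X'$ is smooth, and only the points of $B_{f}$ have to be examined.

\emph{Points of $B_{f}\setminus\{o\}$.} The map $([v:x],s)\mapsto[sv:x]$ sends such a point to a point $p\in D$. After trivializing $\cO(1)$ near $p$, we can describe $X''$ locally in $V\times\A_{(s,v)}^{2}$ by the equations $w=sv$ and $F=s^{m-1}v^{m}$. Since $S$ is smooth, $V$ has formal coordinates $(F,z_{1},z_{2})$ at $p$. Write $w=g(z_{1},z_{2})+\gamma F$, where $\gamma$ is a power series and $g$ defines the reduced curve $D$ in $S$. Eliminating $F$ leaves the equation
\[
sh=g(z_{1},z_{2}),\qquad\text{where }h=v-\gamma s^{m-2}v^{m}.
\]
On the line $z_{1}=z_{2}=s=0$, the function $h$ equals $v$ if $m\geq3$ and $v-\gamma(p)v^{2}$ if $m=2$, so its zeros are simple. A point of this line is singular on $X$ only if $h$ vanishes there and $D$ is singular at $p$. There are finitely many such points. At each of them $(z_{1},z_{2},s,h)$ are coordinates, and (T1) applies.

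\emph{The vertex.} We now know that $X$ is smooth in a punctured neighborhood of $o$. In the chart $v=1$, its equations are $F(s,x)=s^{m-1}$ and $G(s,x)=0$. If $m=2$, the first equation defines a smooth germ with coordinates $x$. Thus $o$ is a smooth point if $d=8$. If $d=4$, it is a hypersurface singularity whose section by $x_{3}=0$ is the $A_{1}$ point $x_{2}^{2}=x_{1}x_{4}$, and (T1) applies.

Let $d\leq3$. After a general linear change of the $x_{i}$ of weight one, the form $f=F(0,0,x_{2},x_{3})$ has no multiple factor. For $d=2,3$ this holds because $D$ is reduced. For $d=1$ it holds because $S$ avoids the singular points of $\PP$, so that both $x_{2}^{3}$ and $x_{3}^{2}$ occur in $f$. Then $f=s^{m-1}$ is a Du Val singularity, of type $E_{8}$, $E_{6}$, $D_{4}$ for $d=1,2,3$ respectively. It is homogeneous of weight $m$ if the $x_{i}$ keep their weights and $s$ has weight $m/(m-1)>1$. All monomials of $F(s,0,x_{2},x_{3})-f$ involve $s$, so they have weight larger than $m$. By (T2), the section of $X$ by $x_{1}=0$ is Du Val at $o$, and (T1) applies again.
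\end{proof}

\subsection{Prescribing the surface or the boundary curve}

Together with Proposition \ref{prop:cone}, the next lemma proves Theorem A for $d\leq4$ and $d=8$, and Theorem B for $d\leq4$.

\begin{lem}\label{lem:admissible}
With the notation above, the following hold:

a) The surface $\PP^{1}\times\PP^{1}$ and all del Pezzo surfaces of degree $d\leq4$ are defined by admissible forms.

b) For every $d\leq4$ and every integral plane cubic $C$, there is an admissible form with $D\cong C$.
\end{lem}

\begin{proof}
a) For $d\neq4$, take the anti-canonical model, or the smooth quadric surface if $d=8$, and let $w$ be a general form of degree one. For $d=4$, the surface $S$ is the intersection of two distinct smooth quadrics in $\PP^{4}$. Their duals are distinct hypersurfaces, while the dual variety of $S$ is irreducible of dimension at most $3$. So some hyperplane $H$ is tangent to one of the two quadrics, say $Q$, and transversal to $S$. The curve $S\cap H$ is smooth and connected, and in suitable coordinates $Q=\{G=0\}$ and $H=\{w=0\}$.

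b) Write $C$ as $y^{2}=x^{3}+ax+b$. For $d\leq3$, let $F_{0}$ be the form of degree $m$ obtained by homogenizing $x_{3}^{2}-x_{2}^{3}-ax_{2}-b$ with $x_{1}$. For $d=4$, let $F_{0}=x_{3}^{2}-x_{2}x_{4}-ax_{1}x_{2}-bx_{1}^{2}$. In the chart $x_{1}=1$, the curve $D=V\cap\{w=F_{0}=0\}$ is the affine part of $C$. It has one further point, which is smooth on both $D$ and $\PP$. Hence $D\cong C$.

Put $F=F_{0}+wx_{1}^{m-1}-cw^{m}$ with $c\in k$. The surface $S$ is smooth at the smooth points of its Cartier divisor $D$. At a singular point of $D$ we have $x_{1}=1$ and $x_{3}=0$. There $(w,x_{2},x_{3})$ are coordinates on $V$ and $\partial F/\partial w=1$, so $S$ is smooth too. Finally, $S\setminus D$ is the fiber over $c$ of a function on $\A^{3}$, hence is smooth for general $c$.
\end{proof}

\section{Completions of degrees $5$ and $6$ from a Weierstrass equation}

Fix $d\in\{5,6\}$ and $a,b\in k$. The idea is to turn the fraction
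\[
t=(\bar{y}^{2}+\bar{x}\bar{y}-\bar{x}^{3}-au^{4}\bar{x}-bu^{6})/u^{d}
\]
into a polynomial on $\A^{3}$. For $u=0$ the numerator defines a nodal cubic, one branch of which is $\bar{y}=\bar{x}^{2}-\bar{x}^{3}+2\bar{x}^{4}-\cdots$. We substitute $\bar{x}=u\xi$ and $\bar{y}=\bar{x}^{2}-\bar{x}^{3}+u^{4}\theta$, with $\theta$ chosen so that $u^{d}$ divides the numerator. An additional variable $s$ makes the formulas homogeneous and provides the fiber at infinity.

\subsection{Auxiliary construction: two rings and their bases}

In the polynomial ring $A=k[s,u,\xi,\eta]$, put $\theta=\eta$ if $d=5$ and $\theta=2\xi^{4}+as^{4}+u\eta$ if $d=6$. Define
\[
e_{2}=\xi,\quad e_{3}=\xi^{2}-u\xi^{3}+u^{2}\theta,\quad e_{4}=\xi^{3}-u\theta,\quad e_{5}=(1+u\xi)\theta-\xi^{4},\quad e_{6}=-\eta-2\xi\theta.
\]
Here and below, formulas that involve $e_{6}$ apply only when $d=6$. Substitution gives
\begin{equation}\label{eq:rel}
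ue_{4}=e_{2}^{2}-e_{3},\qquad ue_{5}=e_{2}e_{3}-e_{4},\qquad ue_{6}=e_{2}e_{4}-e_{5}+as^{4},
\end{equation}
and these relations imply
\begin{equation}\label{eq:div}
e_{3}^{2}-e_{2}e_{4}=u(e_{2}e_{5}-e_{3}e_{4}),\qquad e_{2}e_{5}-e_{3}e_{4}-as^{4}e_{2}=u(e_{4}^{2}-e_{2}e_{6}).
\end{equation}
Let $\Lambda=k[s,t]\subset A$, where
\[
t=\begin{cases}
e_{2}e_{5}-e_{3}e_{4}-as^{4}e_{2}-bs^{6}u & \text{if }d=5,\\
e_{4}^{2}-e_{2}e_{6}-bs^{6} & \text{if }d=6.
\end{cases}
\]
In $A[u^{-1}]$, put $w=u^{-1}$, $x=we_{2}$ and $y=we_{3}$, and let $O=\Lambda[w,x,y]$. Multiplying \eqref{eq:rel} by $w^{2}$ gives
\begin{equation}\label{eq:lead}
we_{4}=x^{2}-wy,\qquad we_{5}=xy-w(we_{4}),\qquad we_{6}=x(we_{4})-w(we_{5})+as^{4}w^{2}.
\end{equation}
In particular $y^{2}+wxy-x^{3}=w^{2}(e_{3}^{2}-e_{2}e_{4})$, and \eqref{eq:div} yields the Weierstrass equation
\begin{equation}\label{eq:W}
y^{2}+wxy=x^{3}+as^{4}x+bs^{6}+tw^{6-d}.
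\end{equation}
Once $u$ is inverted, $\xi$ and $\eta$ can be recovered from $e_{2}$ and $e_{3}$. Thus $A[w]=k[s,w^{\pm1},x,y]=O[u]$. So $O$ has dimension $4$, and $\Spec O$ is the irreducible hypersurface \eqref{eq:W} in $\A^{5}$. It follows that $O$ is free over $\Lambda[w]$, with basis the monomials $x^{i}y^{j}$, $j\leq1$. We denote such a monomial by $z_{\nu}$, where $\nu=2i+3j$ runs through $\{0,2,3,4,\ldots\}$.

For the same indices $\nu$, define $g_{\nu}\in A$ by
\[
g_{0}=1,\qquad g_{\nu}=e_{\nu}\quad(2\leq\nu\leq d-1),\qquad g_{d+1}=e_{2}e_{d-1},\qquad g_{\nu+d}=e_{d}g_{\nu}.
\]
So $g_{\nu}$ is a product of $\lceil\nu/d\rceil$ factors $e_{j}$ whose indices add up to $\nu$. Put $p_{\nu}=w^{\lceil\nu/d\rceil}g_{\nu}$.

\begin{lem}\label{lem:bases}
With the notation above, the following hold:

a) $p_{\nu}\in z_{\nu}+\sum_{\mu<\nu}\Lambda[w]z_{\mu}$. In particular, the $p_{\nu}$ form a basis of $O$ over $\Lambda[w]$.

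b) The $g_{\nu}$ form a basis of $A$ over $\Lambda[u]$.
\end{lem}

\begin{proof}
Call the elements of $z_{\nu}+\sum_{\mu<\nu}\Lambda[w]z_{\mu}$ monic of order $\nu$. By \eqref{eq:W}, a product of monic elements is monic, and the orders add. By \eqref{eq:lead}, $we_{j}$ is monic of order $j$. This proves a).

For b), we first compute in $A/uA=k[s,\xi,\eta]=k[s,\xi,e_{d}]$. There, $g_{0},g_{2},\ldots,g_{d-1},g_{d+1}$ are monic polynomials in $\xi$ over $k[s]$, of degrees $0,1,\ldots,d-1$, and
\[
t=-\xi^{5}+(e_{5}-as^{4})\xi\quad\text{if }d=5,\qquad t=\xi^{6}-e_{6}\xi-bs^{6}\quad\text{if }d=6.
\]
As $\pm t$ is monic of degree $d$ in $\xi$, these $d$ elements form a basis of $A/uA$ over the polynomial ring $k[s,t,e_{d}]$. Hence the $g_{\nu}$ are linearly independent over $\Lambda$ modulo $u$.

By a), the $g_{\nu}$ form a basis of $A[w]=O[u]$ over $\Lambda[u^{\pm1}]$. Given $f\in A$, write $u^{r}f=\sum c_{\nu}g_{\nu}$ with $c_{\nu}\in\Lambda[u]$ and $r\geq0$ minimal. If $r>0$, reduction modulo $u$ shows that $u$ divides every $c_{\nu}$, which contradicts minimality. So $r=0$.
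\end{proof}

\subsection{A family of projective surfaces over the affine plane}

Put $R_{n}=A\cap u^{n}O$. By Lemma \ref{lem:bases}, the elements $u^{l}p_{\nu}$ with $l\in\mathbb{Z}$ form a $\Lambda$-basis of $A[w]$. Those with $l\geq\nu/d$ span $A$, and those with $l\leq n$ span $u^{n}O$. Therefore
\begin{equation}\label{eq:Rn}
R_{n}=\bigoplus_{\nu/d\,\leq\,l\,\leq\,n}\Lambda\,u^{l}p_{\nu}.
\end{equation}
Each of these basis elements is a product of $n$ factors among $1,u,e_{2},\ldots,e_{d}$. Let $T_{0},\ldots,T_{d}$ denote the latter, viewed as elements of $R_{1}$. They generate the graded $\Lambda$-algebra $R=\bigoplus_{n\geq0}R_{n}$. So $Z=\Proj R$ is a closed subvariety of $\PP^{d}\times\A^{2}$, flat over $\A^{2}=\Spec\Lambda$.

Let $\cC\to\A^{2}$ be the family of projective plane cubics whose affine equation is \eqref{eq:W} modulo $w$. This equation is $y^{2}=x^{3}+as^{4}x+bs^{6}$ if $d=5$, and $y^{2}=x^{3}+as^{4}x+bs^{6}+t$ if $d=6$. Let $P\subset\cC$ be the section at infinity.

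\begin{prop}\label{prop:family}
The variety $Z$ has the following properties:

a) $\{T_{0}\neq0\}=\Spec A$ and $\{T_{1}\neq0\}=\Spec O$.

b) The Cartier divisor $\{T_{0}=0\}$ is isomorphic to $\cC$ over $\A^{2}$, with $\cO_{Z}(1)|_{\cC}\cong\cO_{\cC}(dP)$. The complement in $Z$ of the two charts in a) is $P$.

c) The closed fibers of $Z\to\A^{2}$ are integral surfaces. This morphism is smooth along $P$, with relative coordinates $T_{0}/T_{d}$ and $T_{d-1}/T_{d}$.
\end{prop}

\begin{proof}
The rings of the two charts are $\bigcup_{n}(A\cap u^{n}O)=A$ and $\bigcup_{n}(w^{n}A\cap O)=O$. This proves a).

Multiplication by $T_{0}$ is the inclusion of $R_{n-1}$ in $R_{n}$, and $R_{n-1}$ is the kernel of the map $R_{n}\to O/wO$, $f\mapsto w^{n}f$. By \eqref{eq:Rn} and Lemma \ref{lem:bases} a), the image of this map is $\bigoplus_{\nu\leq nd}\Lambda z_{\nu}=H^{0}(\cC,\cO_{\cC}(ndP))$. We obtain an isomorphism of graded algebras
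\[
R/T_{0}R\cong\bigoplus_{n\geq0}H^{0}(\cC,\cO_{\cC}(ndP)).
\]
It sends $T_{1}$ to the section $1$ of $\cO_{\cC}(dP)$, which vanishes exactly on $P$. This proves b).

Let $c\in\A^{2}$ be a closed point. Since $R/T_{0}R$ is free over $\Lambda$, the element $T_{0}$ is a nonzerodivisor in the graded ring $R\otimes_{\Lambda}k(c)$. The quotient by $T_{0}$ is the domain $\bigoplus_{n}H^{0}(\cC_{c},\cO(ndP))$, so $R\otimes_{\Lambda}k(c)$ is a domain as well. For $j\geq2$, $T_{j}$ corresponds to a function on $\cC_{c}$ with a pole of order exactly $j$ at the smooth point $P$. Hence $T_{d}$ does not vanish at $P$, the function $T_{0}/T_{d}$ is a local equation of $\cC_{c}$ in $Z_{c}$, and $T_{d-1}/T_{d}$ is a uniformizer of $\cC_{c}$. Together with flatness, this proves c).
\end{proof}

\subsection{Construction of the completion and end of the proofs of Theorems A and B}

Give $s,u,\xi,\eta$ the weights $1,-1,1,d-1$. Then $e_{j}$ has weight $j-1$, and $t,w,x,y$ have weights $d,1,2,3$. Each $R_{n}$ is stable under the corresponding $\Gm$-action. So $\Gm$ acts on $Z$, lifting the action of weights $(1,d)$ on $\A^{2}$.

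Let $X$ be the quotient of $Z\setminus\{s=t=0\}$ by $\Gm$. Concretely, $X$ is glued from
\[
X'=Z\cap\{s=1\}\qquad\text{and}\qquad X''=(Z\cap\{t=1\})/\mu_{d}
\]
along their common open subset $(Z\cap\{st\neq0\})/\Gm$. These two pieces are projective over $\Spec k[t]$ and $\Spec k[s^{d}]$ respectively, so $\pi=t/s^{d}:X\to\PP^{1}$ is proper. Let $B_{h}$ and $B_{f}$ be the images in $X$ of $\cC$ and of $\{s=0\}$.

\begin{thm}\label{thm:56}
The morphism $\pi:X\to\PP^{1}$ is a del Pezzo fibration of degree $d$, and $X\setminus(B_{h}\cup B_{f})\cong\A^{3}$. The fiber of $B_{h}\to\PP^{1}$ over $t=0$ is the plane cubic $y^{2}=x^{3}+ax+b$.
\end{thm}

\begin{proof}
Proposition \ref{prop:family} gives the last assertion and the irreducibility of $B_{h}$ and $B_{f}$. It also gives
\[
X\setminus(B_{h}\cup B_{f})=\Spec A/(s-1)=\Spec k[u,\xi,\eta].
\]
The divisor $\cC$ is Cartier and relatively ample on both slices $\{s=1\}$ and $\{t=1\}$. Passing to the finite quotient, we see that $B_{h}$ is $\Q$-Cartier and $\pi$-ample. On a general fiber it cuts an integral plane cubic, of self-intersection $\deg\cO(dP)=d$.

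By Lemma \ref{lem:criterion}, it remains to show that $X$ is terminal. For each slice, the action map from its product with $\Gm$ to $Z$ is \'etale. So the slices are smooth wherever $Z$ is, and a smooth point of $Z$ with trivial stabilizer gives a smooth point of $X$. We examine in turn the three sets that cover $Z$.

\emph{The chart $\Spec A=\A^{4}$.} The functions $s,u,\xi$ have weights $\pm1$, and $t$ vanishes where they all vanish. So the action is free outside $\{s=t=0\}$, and this part of $X$ is smooth.

\emph{The chart $\Spec O$.} If $d=6$, then \eqref{eq:W} eliminates $t$, so $O=k[s,w,x,y]$. This part of $X$ is thus an open subset of $\PP(1,1,2,3)$, whose singular points have types $\frac{1}{2}(1,1,-1)$ and $\frac{1}{3}(1,1,-1)$.

If $d=5$, the derivatives of \eqref{eq:W} with respect to $t$, $y$ and $w$ show that $w=y=t=0$ at every singular point of $\Spec O$. So the slice $\{t=1\}$ is smooth. The group $\mu_{5}$ acts freely on it outside the origin, where $(s,x,y)$ are local coordinates. This gives one point of type $\frac{1}{5}(1,2,-2)$. The slice $\{s=1\}$ has the equation $w(t-xy)=y^{2}-x^{3}-ax-b$, and it is terminal by (T1).

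\emph{The section $P$.} The variety $Z$ is smooth along $P$, and the action is free where $s\neq0$. At the point of $P$ over $(s,t)=(0,1)$, the slice $\{t=1\}$ has the local coordinates $s$, $1/e_{d}$ and $e_{d-1}/e_{d}$. Their weights are $1$, $1-d$ and $-1$, which gives one point of type $\frac{1}{d}(1,1,-1)$.

All these quotient singularities are terminal by (T3).
\end{proof}

Since $a$ and $b$ are arbitrary, Theorem \ref{thm:56} proves Theorem B for $d=5,6$. In each of these two degrees there is only one del Pezzo surface up to isomorphism, namely the blow-up of $\PP^{2}$ at $9-d\leq4$ points in general position. This surface is therefore a general fiber of $\pi$, which settles the remaining cases of Theorem A.

\begin{rem}
In degrees $5$ and $6$, our completions differ from those of \cite{DKN24}. Ours have a fiber of multiplicity $d$ at infinity, whereas theirs are Gorenstein. In degree $6$, that paper also gives examples in which the general fiber of $B_{h}\to\PP^{1}$ is singular. These additional features are not part of Theorems A and B, and we do not reprove them.
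\end{rem}

\end{document}
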